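\documentclass[aps,prd,twocolumn,nofootinbib,floatfix]{revtex4-1}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bF}{\mathbf{F}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\WF}{WF}

\begin{document}

\title{Bound states and invariant Hadamard states for a Klein-Gordon field\\ in anti-de Sitter spacetime with arbitrary dynamical boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
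We determine all Poincar\'e invariant Hadamard two-point functions of a Klein-Gordon field on the Poincar\'e domain of anti-de Sitter spacetime, without assuming any boundary condition. Up to a classical zero mode, they are labelled by complete Bernstein functions when the mass lies strictly inside the Breitenlohner-Freedman window. At the ends of the window and above it, only the Dirichlet vacuum exists. For invariant differential boundary conditions of any order, we count all real and complex bound states, prove that propagation is causal, and show that an invariant Hadamard state exists exactly when there is no bound state. This corrects the stability range reported for generalized Wentzell conditions. Robin and Wentzell conditions are characterized by the property that the bulk field and its boundary value carry the whole norm of a mode solution. Finally, we construct a map from boundary states to bulk states, and find a sharp growth exponent below which it preserves the Hadamard property.
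\end{abstract}

\maketitle

\section{Introduction}

A linear field on anti-de Sitter (AdS) spacetime is not specified by its equation of motion alone, because signals can reach conformal infinity and return. In the AdS/CFT correspondence \cite{Maldacena,Witten}, the behaviour prescribed at infinity is part of the definition of the dual theory. In quantum field theory on curved backgrounds, it decides whether the field is stable, whether it propagates causally, and whether it has a ground state of Hadamard form.

Ishibashi and Wald \cite{IW} described the prescriptions which come from self-adjoint extensions of the spatial operator, see also \cite{WaldWang}. On the Poincar\'e domain PAdS$_{d+1}$ these include the Robin conditions, whose ground states were built in \cite{DF}. Dappiaggi, Ferreira and Ju\'arez-Aubry \cite{DFJ} went beyond this class by imposing generalized Wentzell boundary conditions (WBCs), under which the boundary value of the field obeys its own Klein-Gordon equation. They found the mode solutions and counted zero, one or two bound states of real squared mass. They argued that Robin conditions and WBCs are distinguished by their invariance under the boundary Poincar\'e group, and they asked for a map from boundary Hadamard states to bulk Hadamard states. Dappiaggi, Ju\'arez-Aubry and Marta \cite{DJM} later proposed a ground state for WBCs. They treated causality for the conformally coupled massless field and left the other masses as an open problem.

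Invariance by itself allows infinitely many further conditions, of higher order or nonlocal. It is therefore natural to ask for the complete list of invariant theories, and for the place of WBCs in it.

In this paper we obtain that list. Let $\nu\geq0$ be the Bessel index fixed by the mass, and let $F$ and $\rho$ be the coefficients of the slow and of the fast fall-off of the field. Our main result, Theorem~\ref{thm:main}, assumes only the bulk equation, positivity and the canonical commutation relations. It shows that a Poincar\'e invariant two-point function is Hadamard if and only if it has positive frequency. For $0<\nu<1$, and up to a zero mode, it is then the Dirichlet vacuum or the vacuum of a boundary condition $\rho=\Theta(-\Box)F$ with
\begin{equation}\label{eq:CBF}
\Theta(s)=a+bs+\int_{(0,\infty)}\frac{s}{s+y}\,\dd\sigma(y)\,.
\end{equation}
Here $a,b\geq0$, and $\sigma$ is a positive measure such that $\int(1+y)^{-1}\dd\sigma<\infty$. Every such $\Theta$ occurs. For $\nu=0$ and for $\nu\geq1$ only the Dirichlet vacuum remains.

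We also extend the analysis of \cite{DFJ} to differential boundary conditions of every order. For $0<\nu<1$ the number of bound states does not depend on $\nu$, and it equals the number of roots of an explicit polynomial in a half-plane. For WBCs with a negative coupling and a positive boundary mass this number is always two. In the range where \cite{DFJ} finds none, which is the range adopted in \cite{DJM}, the two bound states have become complex and no invariant Hadamard state exists. We then answer the causality question of \cite{DJM}, prove a characterization of Robin conditions and WBCs, and construct the map asked for in \cite{DFJ}.

Several earlier works are close to ours. Zahn \cite{Zahn} quantized the field with WBCs of positive coupling on half-Minkowski spacetime, proved causality there and pointed out difficulties for negative coupling. Fundamental solutions for WBCs at regular boundaries appear in \cite{DDF}. Hadamard states for prescribed nondynamical boundary conditions are studied in \cite{Wrochna,GW,DM} on asymptotically AdS spacetimes and in \cite{CS,CDJ} for regular boundaries, while unstable Robin conditions are treated in \cite{FPD}. Ghosts and complex tachyons caused by a boundary kinetic term are known for $1<\nu<2$ from \cite{AM,AFM}. The superposition of boundary fields of all masses which we use appears in \cite{BBGMS}.

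The operator theoretic step of our classification is an instance of the Naimark-Krein-Shtraus theory of generalized resolvents \cite{AG,Shtraus,DerMal}, and we claim no novelty for it. We include a direct proof of the case we need. What is new is that the Hadamard condition forces every invariant two-point function into that framework, together with the consequences listed above.

The paper is organized as follows. Sec.~\ref{sec:field} introduces the field and its boundary data. In Sec.~\ref{sec:bc} we count bound states and prove causality. Sec.~\ref{sec:states} contains the classification. In Sec.~\ref{sec:dist} we single out Robin conditions and WBCs, and in Sec.~\ref{sec:map} we relate boundary states to bulk states.

We take $d\geq2$, unit AdS radius and a mostly plus metric. Inner products are antilinear in the first entry, and $\langle X\rangle\doteq(1+|X|^2)^{1/2}$.

\section{Poincar\'e domain and Klein-Gordon field}
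\label{sec:field}

In this section we reduce the field equation to a radial problem and define the boundary data, in the setting of \cite{DF,DFJ}.

\subsection{Geometry and field equation}

The domain PAdS$_{d+1}$ is $\bH\doteq\bR^d\times(0,\infty)$, with coordinates $x=(t,\bx)$ and $z$, and with metric $z^{-2}(-\dd t^2+\dd\bx^2+\dd z^2)$. The proper orthochronous Poincar\'e group of $\bR^d$ acts on it by isometries. The word \emph{invariant} always refers to this group.

Let $\phi$ be a Klein-Gordon field with mass $m_0$ and curvature coupling $\xi$. Then $\Phi\doteq z^{(1-d)/2}\phi$ satisfies
\begin{equation}\label{eq:KG}
(L-\Box)\Phi=0\,,\qquad L\doteq-\partial_z^2+\frac{\nu^2-\frac14}{z^2}\,,
\end{equation}
where $\Box$ is the wave operator of $\bR^d$ and $\nu^2=\frac{d^2}{4}+m_0^2-d(d+1)\xi$. We assume the Breitenlohner-Freedman bound $\nu^2\geq0$ \cite{BF} and take $\nu\geq0$.

For $k=(\omega,\bk)$ we write $k\cdot x=-\omega t+\bk\cdot\bx$ and $s(k)=\bk^2-\omega^2$. The function $e^{ik\cdot x}\psi(z)$ solves \eqref{eq:KG} when $(L+s(k))\psi=0$. Powers and logarithms of $s$ are taken on the principal branch in
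\begin{equation}
\Omega\doteq\bC\setminus(-\infty,0]\,.
\end{equation}

\subsection{Mode solutions and boundary data}

For $0<\nu<1$ put $N_\nu\doteq[\pi/(2\sin\pi\nu)]^{1/2}$, $M(s)\doteq s^\nu$ and
\begin{equation}
\begin{aligned}
u(z,s)&\doteq N_\nu\,s^{\nu/2}\sqrt z\,I_{-\nu}(\sqrt s\,z)\,,\\
v(z,s)&\doteq N_\nu\,s^{-\nu/2}\sqrt z\,I_{\nu}(\sqrt s\,z)\,.
\end{aligned}
\end{equation}
For $\nu=0$ put $N_0\doteq1$, $M(s)\doteq\frac12\log s$, $v\doteq\sqrt z\,I_0(\sqrt s\,z)$ and $u\doteq\sqrt z\,K_0(\sqrt s\,z)+Mv$.

In both cases $u$ and $v$ solve $(L+s)\psi=0$, are entire in $s$ and are real for real $s$. Their Wronskian $W_z[u,v]\doteq u\,\partial_zv-v\,\partial_zu$ equals one. For $s\in\Omega$ the square-integrable solutions are the multiples of
\begin{equation}\label{eq:Psi}
\Psi\doteq u-Mv=N_\nu^{-1}s^{\nu/2}\sqrt z\,K_\nu(\sqrt s\,z)\,,
\end{equation}
and for $s\leq0$ there are none. If $\nu\geq1$, no $s\in\Omega$ has a nonzero square-integrable solution.

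For $0\leq\nu<1$ the \emph{boundary data} of a function $\psi$ are
\begin{equation}
F\doteq\lim_{z\to0}W_z[\psi,v]\,,\qquad\rho\doteq\lim_{z\to0}W_z[u,\psi]\,.
\end{equation}
The small-$z$ expansions of the Bessel functions show that a solution $Fu+\rho v$ has data $(F,\rho)$, whichever value of $s$ is used in the Wronskians. For $\nu=\frac12$ the data are $\psi(0)$ and $\psi'(0)$. For $0<\nu<1$ they agree with those of \cite{DFJ} up to a common positive factor.

When $0<\nu<1$ we shall also use the vector
\begin{equation}\label{eq:U}
U(z,\mu)\doteq\begin{pmatrix}u(z,-\mu)\\v(z,-\mu)\end{pmatrix}
=\begin{pmatrix}z^{\frac12-\nu}u_0(\mu z^2)\\z^{\frac12+\nu}v_0(\mu z^2)\end{pmatrix},
\end{equation}
where $u_0(r^2)=N_\nu r^{\nu}J_{-\nu}(r)$ and $v_0(r^2)=N_\nu r^{-\nu}J_\nu(r)$. The functions $u_0$ and $v_0$ are entire and none of their Taylor coefficients vanishes. From $(r^{-a}J_a)'=-r^{-a}J_{a+1}$ and $J_a(r)=O(r^{-1/2})$ at infinity, we get
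\begin{equation}\label{eq:Ubound}
|u_0^{(j)}(y)|+|v_0^{(j)}(y)|\leq C_j\langle y\rangle^{1/4}
\end{equation}
for all $j\geq0$, on each half-line $y\geq-y_0$.

\section{Dynamical boundary conditions}
\label{sec:bc}

In this section $0\leq\nu<1$. We introduce the boundary conditions and their radial Green function in Sec.~\ref{sec:green}. We count the bound states in Sec.~\ref{sec:count} and specialize to WBCs in Sec.~\ref{sec:WBC}. In Sec.~\ref{sec:causal} we prove that propagation is causal.

\subsection{Radial Green function}
\label{sec:green}

The invariant differential operators on $\bR^d$ are the polynomials in $\Box$. By a \emph{differential boundary condition} we mean
\begin{equation}\label{eq:diffbc}
A(-\Box)\rho=B(-\Box)F\,,
\end{equation}
with $A\neq0$ and $B$ coprime real polynomials. On modes it reads $\rho=\Theta(s)F$ with $\Theta=B/A$. A constant $\Theta$ gives a Robin condition. The WBCs $(\Box-m_{\rm b}^2)F=-\rho/c$, with $c\neq0$ and $m_{\rm b}\geq0$, correspond to
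\begin{equation}\label{eq:WBC}
\Theta(s)=c\,(s+m_{\rm b}^2)\,.
\end{equation}
More generally, we let $\Theta$ be any meromorphic function on $\Omega$ which is real on $(0,\infty)$. The Dirichlet condition $F=0$ is denoted by $\Theta=\infty$.

For every $\nu\geq0$, the Friedrichs extension $L_\infty$ of $L$ is nonnegative, and $(L_\infty+s)^{-1}$ has the kernel
\begin{equation}
R_\infty(s;z,z')=\sqrt{zz'}\,I_\nu(\sqrt s\,z_<)K_\nu(\sqrt s\,z_>)\,.
\end{equation}
Here $z_<$ and $z_>$ are the smaller and the larger of $z,z'$. For $\nu<1$ this equals $v(z_<,s)\Psi(z_>,s)$. We define
\begin{equation}\label{eq:R}
R_\Theta\doteq R_\infty+g\,\Psi(z,s)\Psi(z',s)\,,\quad g\doteq\frac1{M+\Theta}\,.
\end{equation}

Let $\varphi\in\cD\doteq C_0^\infty(0,\infty)$, $\psi\doteq R_\Theta(s)\varphi$ and $\alpha\doteq\int\Psi\varphi\,\dd z$. Then $(L+s)\psi=\varphi$ and $\psi$ decays exponentially. Near $z=0$ it equals $\alpha[gu+(1-gM)v]$, so its data are $F=g\alpha$ and $\rho=\Theta F$. Integration by parts gives $\im(\psi,L\psi)=\im(\overline F\rho)$, and hence
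\begin{equation}\label{eq:key}
\im(\psi,\varphi)=\|\psi\|^2\im s+|g\alpha|^2\im\Theta(s)\,.
\end{equation}
The last term is absent if $g=0$. Since $\int\Psi\,(L+s)\varphi\,\dd z=0$, we also have
\begin{equation}\label{eq:left}
R_\Theta(s)(L+s)\varphi=\varphi\,.
\end{equation}

A \emph{complete Bernstein function} is a holomorphic function on $\Omega$ which is nonnegative on $(0,\infty)$ and has $\im\Theta\geq0$ for $\im s>0$. These are exactly the functions \eqref{eq:CBF}, see \cite[Th.~6.2]{SSV}. We denote their set by $\cB$.

To recognize such functions, suppose that $\im\Theta\geq0$ for $\im s>0$ and that $M+\Theta$ has no zero on $(0,\infty)$. On this half-line $\Theta$ is nondecreasing between its poles. It tends to $+\infty$ on the left of a pole and to $-\infty$ on the right. Moreover $M$ increases to $+\infty$. If $\Theta$ had a pole in $(0,\infty)$, then $M+\Theta$ would vanish before the next pole or, if there is none, somewhere to its right. So there is no pole, and $M+\Theta>0$ on $(0,\infty)$. Letting $s\downarrow0$ gives $\Theta(0^+)\geq0$ for $\nu>0$. For $\nu=0$ it gives a contradiction, because $M\to-\infty$ while $\Theta$ stays bounded above. We have shown the following.

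\begin{lemma}\label{lem:B}
Let $\Theta\neq\infty$ be meromorphic on $\Omega$ and real on $(0,\infty)$, with $\im\Theta\geq0$ for $\im s>0$. If $M+\Theta$ has no zero on $(0,\infty)$, then $\nu>0$ and $\Theta\in\cB$.
\end{lemma}

\subsection{Number of bound states}
\label{sec:count}

A \emph{bound state} of \eqref{eq:diffbc} is a square-integrable radial mode which obeys the boundary condition. By \eqref{eq:Psi}, bound states correspond to the zeros in $\Omega$ of
\begin{equation}
D(s)\doteq A(s)M(s)+B(s)\,.
\end{equation}
Let $\cN$ be their number, with multiplicity. A bound state has frequencies $\omega^2=\bk^2-s$. It gives solutions growing exponentially in time for $\bk^2<s$ if $s>0$, and for all $\bk$ if $s$ is not real. Nonreal zeros must be included, because a boundary condition which depends on $s$ need not define a self-adjoint problem.

\subsubsection{Reduction to a polynomial}

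On the two edges of the cut $s<0$ we have $\im D=A\im M$ and $\im M\neq0$. If $A$ vanishes there, then $D=B\neq0$. Thus $D$ has no zero on the edges.

Let $\nu$ range over a compact subinterval of $(0,1)$. Near $s=0$ and near $s=\infty$, the function $\Theta$ is either zero or asymptotic to a nonzero multiple of an integer power of $s$. One of $s^\nu$ and $\Theta$ therefore dominates the other, uniformly in $\nu$. All zeros then lie inside a fixed slit annulus, and the argument principle shows that $\cN$ does not depend on $\nu$. At $\nu=\frac12$, the variable $w=\sqrt s$ maps $\Omega$ onto $\re w>0$ and turns $D$ into
\begin{equation}\label{eq:H}
H(w)\doteq B(w^2)+wA(w^2)\,.
\end{equation}

For $\nu=0$, choose $C>\Theta(0)$, or any real $C$ if $A(0)=0$. Replace $M$ by
\begin{equation}
M_\tau\doteq\tfrac12(1-\tau)\log s+\tau(\sqrt s-C)\,,\quad0\leq\tau\leq1\,.
\end{equation}
Again $\im M_\tau\neq0$ on the edges. As $s\to\infty$, $|M_\tau|\to\infty$ and $M_\tau=O(|s|^{1/2})$. As $s\to0$, $M_\tau=O(|\log|s||)$ and $\re M_\tau\leq-C+o(1)$. These estimates are uniform in $\tau$ and keep the zeros of $AM_\tau+B$ away from $0$ and $\infty$. So the count equals the one at $\nu=\frac12$, with $B$ replaced by $B-CA$.

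\subsubsection{Absence of bound states}

Let $0<\nu<1$. If $\Theta\in\cB$, then $A$ has no zero in $\Omega$. Moreover $M+\Theta$ is positive on $(0,\infty)$ and nonreal elsewhere in $\Omega$. Hence $\cN=0$.

Conversely, let $\cN=0$. Then $g=A/D$ is holomorphic in $\Omega$ and extends continuously to $\{\im s\geq0\}\setminus\{0\}$. It is $O(|s|^{-\nu})$ both at $0$ and at $\infty$, and on the real axis
\begin{equation}
\im g=-A^2|D|^{-2}\im M\leq0\,.
\end{equation}
Fix $\beta\in(\nu,1)$. The harmonic function $\re(-is)^{-\beta}$ is at least $|s|^{-\beta}\cos(\pi\beta/2)$ in the upper half-plane. Applying the maximum principle to $\im g-\epsilon\re(-is)^{-\beta}$ and letting $\epsilon\downarrow0$, we obtain $\im g\leq0$ there. Equivalently, $\im(M+\Theta)\geq0$.

Near each of its poles, including a possible one at infinity, $\Theta$ dominates $M$. So its finite poles are real and simple with negative residues, and its polynomial part is affine with nonnegative slope. The partial fraction expansion now gives $\im\Theta\geq0$ for $\im s>0$, and Lemma~\ref{lem:B} gives $\Theta\in\cB$.

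For $\nu=0$, the equality $\cN=0$ would imply $\Theta-C\in\cB$, which the choice of $C$ excludes. We conclude as follows.

\begin{theorem}\label{thm:count}
Consider a differential boundary condition \eqref{eq:diffbc}.
\begin{itemize}
\item[(i)] If $0<\nu<1$, then $\cN$ is the number of roots of the polynomial \eqref{eq:H} with positive real part.
\item[(ii)] If $\nu=0$, the same holds with $B$ replaced by $B-CA$, for $C$ as above.
\item[(iii)] $\cN=0$ if and only if $0<\nu<1$ and $B/A\in\cB$.
\end{itemize}
\end{theorem}

At $\nu=\frac12$, item (iii) is a form of the classical Hermite-Biehler theorem.

\subsection{Robin and Wentzell boundary conditions}
\label{sec:WBC}

Let $\Theta$ be a polynomial of degree $n\geq1$ with leading coefficient $\theta_n$. We write $[\,\cdot\,]$ for $1$ if the enclosed statement holds and for $0$ otherwise.

By conjugation symmetry, $\pi\cN$ is the change of $\arg(M+\Theta)$ along the upper half of the boundary of a large slit annulus. The outer arc contributes $n\pi$ in the limit. On the edge of the cut and on the inner arc, $\im(M+\Theta)>0$. Along this part the argument goes from $\pi[(-1)^n\theta_n<0]$ to $\pi[\Theta(0)<0]$. Thus, for $0<\nu<1$,
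\begin{equation}\label{eq:polycount}
\cN=n+[\Theta(0)<0]-[(-1)^n\theta_n<0]\,.
\end{equation}
For $\nu=0$ the first bracket is replaced by $1$. In particular, every polynomial condition of degree $n\geq2$ is unstable. For the WBCs \eqref{eq:WBC} we find:
\begin{itemize}
\item[(i)] If $0<\nu<1$ and $c>0$, there is \emph{no} bound state.
\item[(ii)] If $0<\nu<1$ and $c<0$, there is \emph{one} for $m_{\rm b}=0$ and there are \emph{two} for $m_{\rm b}>0$.
\item[(iii)] If $\nu=0$, there is \emph{one} for $c>0$ and there are \emph{two} for $c<0$.
\end{itemize}

For $0<\nu<1$ and $m_{\rm b}>0$, it is shown in \cite{DFJ} that $D$ has no positive zero when
\begin{equation}\label{eq:range}
c<-\nu^\nu\left(\frac{m_{\rm b}^2}{1-\nu}\right)^{\nu-1}.
\end{equation}
By (ii), this range has a complex conjugate pair of bound states. At $\nu=\frac12$, for instance, $\sqrt s=\big(1\pm i\sqrt{4c^2m_{\rm b}^2-1}\,\big)/(2|c|)$. Item (iii) also differs from \cite{DFJ}, whose root equation at $\nu=0$ has $s^0$ in place of the logarithm.

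\subsection{Causal propagation}
\label{sec:causal}

Let $\Theta$ be real rational, or $\Theta=\infty$, or let $0<\nu<1$ and $\Theta\in\cB$. Then there is $\gamma\geq1$ such that $g$ is holomorphic and bounded on $\re\sqrt s\geq\gamma$. In the rational case this holds because $|M+\Theta|\to\infty$ as $s\to\infty$. For $\Theta\in\cB$ and $\theta=\arg s\in[0,\pi)$, formula \eqref{eq:CBF} places $\Theta(s)$ in the sector $0\leq\arg\leq\theta$. Hence
\begin{equation}
|M+\Theta|\geq\re\big[e^{-i\theta/2}(M+\Theta)\big]\geq|s|^\nu\sin\pi\nu\,,
\end{equation}
and the lower half-plane follows by conjugation.

Let $\eta$ be a future timelike vector of Lorentzian length $|\eta|$, and let $k\in\bR^d+i\eta$. In the rest frame of $\eta$ we have $s(k)=\bk^2+\zeta^2$, with $\bk$ real and $\re\zeta=|\eta|$. Therefore
\begin{equation}\label{eq:root}
2(\re\sqrt s)^2=|s|+\re s\geq|\zeta|^2+\re\zeta^2=2|\eta|^2\,.
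\end{equation}
For $|\eta|>\gamma$ we may thus define the distribution
\begin{equation}\label{eq:Gret}
G^{\rm ret}_\Theta(x;z,z')\doteq\int_{\bR^d+i\eta}\frac{\dd^dk}{(2\pi)^d}\,e^{ik\cdot x}R_\Theta(s(k);z,z')\,.
\end{equation}
It is a fundamental solution of $L-\Box$, and each of its modes obeys the boundary condition.

Let $z,z'$ range over a compact set. The large-argument expansions of $I_\nu$ and $K_\nu$, together with \eqref{eq:root}, give
\begin{equation}
\begin{aligned}
|R_\infty|&\leq Ce^{-|\eta||z-z'|}\,,\\
|R_\Theta-R_\infty|&\leq C|s|^\nu e^{-|\eta|(z+z')}\,.
\end{aligned}
\end{equation}
The allowed $\eta$ form a convex set, so \eqref{eq:Gret} does not depend on $\eta$, by Cauchy's theorem.

Put $r=|z-z'|$ for the first term and $r=z+z'$ for the second. The infimum of $-\eta\cdot x$ over unit future timelike $\eta$ is $(t^2-\bx^2)^{1/2}$ if $t\geq|\bx|$, and $-\infty$ otherwise. Near any point with $t<(\bx^2+r^2)^{1/2}$ we can therefore find one unit $\eta$ and $\epsilon>0$ such that $-\eta\cdot x\leq r-\epsilon$. Pair the corresponding term of \eqref{eq:Gret} with a test function supported there, using the contour $\bR^d+i\lambda\eta$. The result is bounded by a power of $\lambda$ times $e^{-\lambda\epsilon}$. As it does not depend on $\lambda$, it vanishes. This proves:

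\begin{theorem}\label{thm:causal}
Let $0\leq\nu<1$ and let the boundary condition be Dirichlet or differential, with or without bound states. Alternatively, let $0<\nu<1$ and $\Theta\in\cB$. Then
\begin{itemize}
\item[(i)] $G^{\rm ret}_\Theta$ is supported in $t\geq\sqrt{\bx^2+(z-z')^2}$;
\item[(ii)] $G^{\rm ret}_\Theta-G^{\rm ret}_\infty$ is supported in $t\geq\sqrt{\bx^2+(z+z')^2}$.
\end{itemize}
\end{theorem}

The advanced solution $G^{\rm adv}_\Theta$ is obtained by $t\mapsto-t$. For WBCs, item (i) is the support property left open in \cite{DJM}. Item (ii) says that the boundary condition is felt only after a light ray has had time to reach the boundary and return.

\section{Invariant Hadamard two-point functions}
\label{sec:states}

We now turn to the quantum field. After fixing the definitions, we construct in Sec.~\ref{sec:exist} a two-point function $\Lambda_\Theta$ for each $\Theta\in\cB\cup\{\infty\}$. In Sec.~\ref{sec:class} we show that, up to zero modes, there is no other invariant Hadamard two-point function. We return to differential boundary conditions in Sec.~\ref{sec:back}.

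\subsection{Definitions}

A \emph{two-point function} is a distribution $\Lambda$ on $\bH\times\bH$ with three properties. It solves \eqref{eq:KG} in each argument. It is positive, that is, $\Lambda(\overline f,f)\geq0$ for $f\in C_0^\infty(\bH)$. Finally, its commutator $\mathcal C(f,f')\doteq\Lambda(f,f')-\Lambda(f',f)$ obeys
\begin{equation}\label{eq:CCR}
\mathcal C|_{t=t'}=0\,,\quad\partial_t\mathcal C|_{t=t'}=-i\delta(\bx-\bx')\delta(z-z')\,.
\end{equation}
These restrictions exist because the surfaces of constant time are noncharacteristic, so that a bisolution is smooth in $t,t'$ once it is smeared in space.

We call $\Lambda$ \emph{Hadamard} if each point of $\bH$ has a globally hyperbolic neighbourhood on which Radzikowski's condition holds \cite{Rad}. This means that there $\WF(\Lambda)$ is the part of the wavefront set of the causal propagator on which the first covector has $\omega>0$. An invariant $\Lambda$ has \emph{positive frequency} if it is a superposition of $e^{-i\omega(t-t')}$ with $\omega\geq0$.

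Nothing is assumed as $z\to0$, and the underlying state need not be Gaussian. We denote the vacuum two-point function of squared mass $\mu$ on $\bR^d$ by
\begin{equation}
\Delta_\mu(x)\doteq\int\frac{\dd^{d-1}\bk}{(2\pi)^{d-1}}\frac{e^{ik\cdot x}}{2\omega}\,,\quad\omega=\sqrt{\bk^2+\mu}\,.
\end{equation}

\subsection{Ground states from mode solutions}
\label{sec:exist}

Let $0<\nu<1$ and $\Theta\in\cB\cup\{\infty\}$. Inserting \eqref{eq:Psi} into \eqref{eq:R} gives
\begin{multline}\label{eq:split}
R_\Theta(s;z,z')=U(z,-s)^TQ(s)\,U(z',-s)\\
+\tfrac12\big[v(z_<,s)u(z_>,s)-u(z_<,s)v(z_>,s)\big]\,.
\end{multline}
The second line is entire in $s$, and
\begin{equation}
Q\doteq\begin{pmatrix}g&\frac12-gM\\\frac12-gM&gM^2-M\end{pmatrix}.
\end{equation}
For $p\in\bR^2$ we have $p^TQp=g\,(p_1-Mp_2)(p_1+\Theta p_2)$, and so
\begin{multline}\label{eq:ImQ}
-\im p^TQp=|g|^2\big(|p_1+\Theta p_2|^2\im M\\+|p_1-Mp_2|^2\im\Theta\big)\,.
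\end{multline}
For $\Theta=\infty$ the right-hand side is $p_2^2\im M$.

Thus $Q$ is holomorphic on $\Omega$, real on $(0,\infty)$, and $\im Q\leq0$ for $\im s>0$. By the Herglotz representation theorem for matrices \cite{GT}, the weak limit
\begin{equation}
\dd E(\mu)\doteq-\frac1\pi\lim_{\epsilon\downarrow0}\im Q(-\mu+i\epsilon)\,\dd\mu
\end{equation}
is a real symmetric positive matrix measure on $[0,\infty)$, with $\int\langle\mu\rangle^{-2}\,\dd\tr E<\infty$.

For $s>0$ we have $0\leq g\leq s^{-\nu}$, so $Q=O(s^{-\nu})$ as $s\downarrow0$. Near zero, $Q$ differs from $\int_{[0,1]}(\mu+s)^{-1}\dd E$ by a bounded function. Hence $\tr E([0,s])=O(s^{1-\nu})$. In particular $E$ has no atom at zero, and $\log\mu$ is locally integrable, as is needed for $d=2$. Using \eqref{eq:Ubound}, we may therefore define the distribution
\begin{equation}\label{eq:Lambda}
\Lambda_\Theta\doteq\int\Delta_\mu(x-x')\,U(z,\mu)^T\dd E(\mu)\,U(z',\mu)\,.
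\end{equation}
It is a positive invariant bisolution of positive frequency.

To check \eqref{eq:CCR}, put $U_\varphi(\mu)\doteq\int U(z,\mu)\varphi(z)\,\dd z$ for $\varphi\in\cD$. For $\im s>0$, identity \eqref{eq:key} gives $\im(\varphi,R_\Theta\varphi)\leq0$ and $\|R_\Theta(s)\|\leq1/\im s$. So $(\varphi,R_\Theta\varphi)$ is the Stieltjes transform of a finite positive measure on $[0,\infty)$. We read off this measure from the jump of \eqref{eq:split} across the cut, and polarize:
\begin{equation}\label{eq:Stieltjes}
(\varphi,R_\Theta(s)\varphi')=\int\frac{U_\varphi^\dagger\,\dd E\,U_{\varphi'}}{\mu+s}\,.
\end{equation}
By \eqref{eq:left}, $sR_\Theta\varphi=\varphi-R_\Theta L\varphi$, which tends to $\varphi$ as $s\to i\infty$. This yields the completeness relation
\begin{equation}\label{eq:Parseval}
\int U_\varphi^\dagger\,\dd E\,U_{\varphi'}=(\varphi,\varphi')\,.
\end{equation}
Since $E$ is symmetric, the commutator of $\Lambda_\Theta$ is obtained by replacing $\Delta_\mu$ in \eqref{eq:Lambda} by the free commutator. Then \eqref{eq:Parseval} gives \eqref{eq:CCR}. By \eqref{eq:Stieltjes} this commutator equals $-i(G^{\rm ret}_\Theta-G^{\rm adv}_\Theta)$, and by Theorem~\ref{thm:causal} it vanishes at spacelike separation.

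For $\Theta=\infty$ one finds the familiar Dirichlet vacuum
\begin{multline}\label{eq:Dir}
\Lambda_\infty=\frac{\sqrt{zz'}}2\int_0^\infty\dd\mu\,\Delta_\mu(x-x')\\\times J_\nu(\sqrt\mu\,z)J_\nu(\sqrt\mu\,z')\,.
\end{multline}
The Hankel transform diagonalizes $L_\infty$, so \eqref{eq:Dir} is a two-point function for every $\nu\geq0$. We take it as the definition of $\Lambda_\infty$ for $\nu=0$ and $\nu\geq1$.

\subsection{Classification}
\label{sec:class}

Let $\nu\geq0$, and let $\Lambda$ be any invariant two-point function. We write $\Lambda_{\varphi\varphi'}(x-x')$ for its smearing with $\overline{\varphi(z)}\varphi'(z')$. By the Bochner-Schwartz theorem,
\begin{equation}
\Lambda_{\varphi\varphi}(x)=\int e^{ik\cdot x}\,\dd\tau_\varphi(k)\,,
\end{equation}
where $\tau_\varphi$ is a positive, tempered, Lorentz invariant measure. For every bounded Borel set $O$, the map $\varphi\mapsto\tau_\varphi(O)^{1/2}$ is a seminorm.

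\subsubsection{The Hadamard condition implies positive frequency}

Assume that $\Lambda$ is Hadamard, and first let $\varphi$ have small support. Choose $h\in C_0^\infty(\bR^d)$ such that $h\varphi$ is supported in a Hadamard neighbourhood and $|\widehat h|\geq1$ on the unit ball. For $f_p\doteq e^{ip\cdot x}h(x)\varphi(z)$,
\begin{equation}
\Lambda(\overline{f_p},f_p)=\int|\widehat h(k-p)|^2\,\dd\tau_\varphi(k)\,.
\end{equation}
The wavefront set condition makes the left-hand side decay rapidly as $p\to\infty$ in the half-space $\omega\leq0$. The right-hand side bounds the measure of the unit ball around $p$. Summing over a lattice, we obtain
\begin{equation}\label{eq:finite}
\tau_\varphi(\{\omega\leq0\})<\infty\,.
\end{equation}

Take a point outside the closed forward cone. It has a bounded neighbourhood $O$ on which $\omega-\mathbf n\cdot\bk<-\epsilon$, for some unit vector $\mathbf n$ and some $\epsilon>0$. A boost along $\mathbf n$ multiplies $\omega-\mathbf n\cdot\bk$ by $\lambda$ and $\omega+\mathbf n\cdot\bk$ by $1/\lambda$. As $\lambda\to\infty$, the images of $O$ lie in $\omega<0$ and leave every bounded set. By \eqref{eq:finite} their measures tend to zero, and by invariance they all equal $\tau_\varphi(O)$. Hence $\tau_\varphi(O)=0$.

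A partition of unity and the seminorm property extend this to all $\varphi\in\cD$. So $\Lambda$ has positive frequency.

\subsubsection{Positive frequency produces a boundary condition}

Assume now that $\Lambda$ has positive frequency. By invariance, each $\tau_\varphi$ is supported in the closed forward cone. The K\"all\'en-Lehmann decomposition of invariant measures \cite[Sec.~IX.8]{RS} gives
\begin{equation}\label{eq:KL}
\Lambda_{\varphi\varphi'}(x)=Z(\varphi,\varphi')+\int_{[0,\infty)}\Delta_\mu(x)\,\dd m_{\varphi\varphi'}(\mu)\,.
\end{equation}
Here $Z$ is the atom at $k=0$, and both $Z$ and $m$ are positive and sesquilinear. For $d=2$ the two light rays carry no measure, since a nonzero boost invariant measure on a ray is not locally finite at the origin. Smoothness in time implies that $m_{\varphi\varphi}$ has finite moments. The field equation gives
\begin{equation}\label{eq:mL}
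Z(\varphi,L\varphi')=0\,,\qquad\dd m_{\varphi,L\varphi'}=\mu\,\dd m_{\varphi\varphi'}\,.
\end{equation}

For real $\varphi,\varphi'$ the smeared commutator is $2i\im\Lambda_{\varphi\varphi'}$. At $\bk\neq0$ its spatial Fourier transform is
\begin{equation}
i\int\frac{\cos\omega t}{\omega}\,\dd\im m_{\varphi\varphi'}-i\int\frac{\sin\omega t}{\omega}\,\dd\re m_{\varphi\varphi'}\,.
\end{equation}
By \eqref{eq:CCR}, $\int\dd\re m_{\varphi\varphi'}=(\varphi,\varphi')$ and $\int\omega^{-1}\dd\im m_{\varphi\varphi'}=0$. Multiplying the second identity by $|\bk|$ and letting $|\bk|\to\infty$, we get
\begin{equation}\label{eq:mass}
\int\dd m_{\varphi\varphi'}=(\varphi,\varphi')\,.
\end{equation}
By sesquilinearity this holds for complex $\varphi,\varphi'$ as well.

For $s\in\Omega$ define $R(s)$ by $(\varphi',R(s)\varphi)\doteq\int(\mu+s)^{-1}\dd m_{\varphi'\varphi}$. The Cauchy-Schwarz inequality and \eqref{eq:mass} give
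\begin{equation}\label{eq:CS}
\|R(s)\varphi\|^2\leq\int\frac{\dd m_{\varphi\varphi}}{|\mu+s|^2}=\frac{\im(R(s)\varphi,\varphi)}{\im s}\,,
\end{equation}
where the last equality is for $\im s\neq0$. So $R$ is a holomorphic family of bounded operators on $L^2(0,\infty)$, with $R(s)^*=R(\overline s)$. By \eqref{eq:mL} and \eqref{eq:mass}, $R(s)(L+s)\varphi=\varphi$.

It follows that $R(s)-R_\infty(s)$ vanishes on $(L+s)\cD$, and that its adjoint vanishes on $(L+\overline s)\cD$. The orthogonal complement of $(L+s)\cD$ consists of the square-integrable solutions of $(L+\overline s)\psi=0$. For $\nu\geq1$ there are none, and $R=R_\infty$. For $\nu<1$ we obtain
\begin{equation}
R(s;z,z')=R_\infty(s;z,z')+g(s)\Psi(z,s)\Psi(z',s)\,,
\end{equation}
for some $g$ which is holomorphic on $\Omega$ and real on $(0,\infty)$.

If $g\equiv0$, we set $\Theta=\infty$. Otherwise $\Theta\doteq1/g-M$ is meromorphic and $R=R_\Theta$. Comparing \eqref{eq:CS} with \eqref{eq:key}, for a $\varphi$ with $\alpha\neq0$, gives $\im\Theta\geq0$ for $\im s>0$. Since $g$ is holomorphic, $M+\Theta=1/g$ has no zero. Lemma~\ref{lem:B} shows that $\nu>0$ and $\Theta\in\cB$.

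A finite measure is determined by its Stieltjes transform. Hence the integral in \eqref{eq:KL} is the smearing of $\Lambda_\Theta$. The remainder $Z$ does not depend on $x,x'$ and is annihilated by $L$ in both variables. Let $y_1,y_2$ be a real basis of solutions of $Ly=0$. We arrive at
\begin{equation}\label{eq:all}
\Lambda=\Lambda_\Theta+\sum_{i,j=1}^2Z_{ij}\,y_i(z)y_j(z')\,.
\end{equation}
The matrix $(Z_{ij})$ is positive semidefinite. It is symmetric, and hence real, because both $\Lambda$ and $\Lambda_\Theta$ obey \eqref{eq:CCR}. The construction determines $\Theta$ and $(Z_{ij})$ from $\Lambda$.

\subsubsection{The ground states are Hadamard}

Any distribution of the form \eqref{eq:all} is an invariant two-point function, by Sec.~\ref{sec:exist}. To see that it is Hadamard we use the standard argument for ground states, cf.~\cite{SV}.

The integrals \eqref{eq:Lambda} and \eqref{eq:Dir} contain only positive frequencies, with polynomially bounded amplitudes. So the first covector of any point of $\WF(\Lambda)$ has $\omega\geq0$. By time translation invariance, the second one has frequency $-\omega$. By the field equation each of them is null or zero, and so both would vanish if $\omega=0$. Hence $\omega>0$.

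The wavefront sets of $\Lambda$ and of its transpose are therefore disjoint, and $\WF(\Lambda)$ is the part of $\WF(\mathcal C)$ with $\omega>0$. On a small double cone in $\bH$, the bisolution $i\mathcal C$ has the Cauchy data of the causal propagator, by \eqref{eq:CCR} and time translation invariance. The two thus coincide there, which is Radzikowski's condition.

Combining the three steps, we obtain our main result.

\begin{theorem}\label{thm:main}
Let $d\geq2$ and $\nu\geq0$. For an invariant two-point function $\Lambda$ on {\rm PAdS}$_{d+1}$, the following are equivalent:
\begin{itemize}
\item[(i)] $\Lambda$ is Hadamard;
\item[(ii)] $\Lambda$ has positive frequency;
\item[(iii)] $\Lambda$ has the form \eqref{eq:all} with $(Z_{ij})$ real, symmetric and positive semidefinite, where $\Theta\in\cB\cup\{\infty\}$ if $0<\nu<1$, and $\Theta=\infty$ if $\nu=0$ or $\nu\geq1$.
\end{itemize}
Every such pair $(\Theta,Z)$ occurs, and distinct pairs give distinct two-point functions.
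\end{theorem}

The functions \eqref{eq:CBF} have a simple reading. They arise on eliminating boundary fields $\chi_y$ of squared mass $y$ from the system
\begin{equation}\label{eq:aux}
\begin{cases}
(y-\Box)\chi_y=yF\,,\\
\rho=aF-b\,\Box F+\int(F-\chi_y)\,\dd\sigma(y)\,.
\end{cases}
\end{equation}
Whatever degrees of freedom the boundary carries, an invariant Hadamard two-point function in the bulk therefore coincides, up to the zero mode, with the Dirichlet one or with that of a linear model \eqref{eq:aux}.

\subsection{Differential boundary conditions}
\label{sec:back}

Let $0\leq\nu<1$. Taking boundary data in both arguments of $\Lambda_\Theta$, we find that the pair $\bF\doteq(F,\rho)^T$ has the two-point function
\begin{equation}\label{eq:w}
w_\Theta(x-x')\doteq\int\Delta_\mu(x-x')\,\dd E(\mu)\,.
\end{equation}
For $\nu=0$ and $\Theta=\infty$ this holds with $\dd E=\mathrm{diag}(0,\frac12)\,\dd\mu$.

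Suppose that \eqref{eq:all} obeys \eqref{eq:diffbc} in each argument. Then $p^T\dd E\,p=0$ for $p=(B(-\mu),-A(-\mu))^T$. The case $\Theta=\infty$ is excluded, since $A\neq0$. The function $\Theta$ has finite nontangential limits at almost every point of the upper edge of the cut, where $\im M>0$. By \eqref{eq:ImQ}, the absolutely continuous part of $p^T\dd E\,p$ can vanish only if $B-A\Theta=0$ almost everywhere on that edge. The Luzin-Privalov uniqueness theorem then gives $\Theta=B/A$.

Conversely, let $0<\nu<1$ and $\Theta=B/A\in\cB$. Then $Q$ is continuous up to the edges of the cut away from zero, and \eqref{eq:ImQ} gives
\begin{equation}\label{eq:Erat}
\dd E=\frac{\sin\pi\nu}{\pi}\frac{\mu^\nu\,\dd\mu}{|e^{i\pi\nu}\mu^\nu A+B|^2}\begin{pmatrix}A^2&AB\\AB&B^2\end{pmatrix},
\end{equation}
with $A$ and $B$ evaluated at $-\mu$. So $\Lambda_\Theta$ is built from the modes $Au+Bv$, which obey \eqref{eq:diffbc}. Together with Theorem~\ref{thm:count}, this gives:

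\begin{corollary}\label{cor:exist}
Let $0\leq\nu<1$. A differential boundary condition admits an invariant Hadamard two-point function if and only if it has no bound state. For WBCs this happens exactly when $0<\nu<1$ and $c>0$.
\end{corollary}

In particular, there is no invariant ground state in the range \eqref{eq:range} used in \cite{DJM}. For $c>0$ the ground state is given by \eqref{eq:Lambda} and \eqref{eq:Erat} with $A=1$ and $B=c(m_{\rm b}^2-\mu)$. As a check, take $\nu=\frac12$, $m_{\rm b}=0$ and $\mu=q^2$. The modes become $\cos qz-cq\sin qz$, with weight $\frac2\pi(1+c^2q^2)^{-1}\dd q$, in agreement with \cite{Zahn}.

\section{A characterization of Robin and Wentzell boundary conditions}
\label{sec:dist}

Let $0<\nu<1$. All the two-point functions $\Lambda_\Theta$ are invariant, causal and Hadamard, so these properties do not single out WBCs. In this section we show that the location of the norm of the mode solutions does.

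\subsection{Superpositions of modes}

Let $\Theta\in\cB\cup\{\infty\}$. Let $\cK$ be the Hilbert space of $\bC^2$-valued functions of $\mu$ with norm $\|Y\|_\cK^2=\int Y^\dagger\dd E\,Y$. By \eqref{eq:Lambda}, this is the radial part of the one-particle norm. Let $\cK_0$ consist of those $Y$ with $\mu^jY\in\cK$ for all $j\geq0$. It contains every $U_\varphi$, because $\mu^jU_\varphi=U_{L^j\varphi}$.

By \eqref{eq:Parseval}, the map $\varphi\mapsto U_\varphi$ extends to an isometry $V\colon L^2(0,\infty)\to\cK$. For $Y\in\cK_0$, the superposition of modes with amplitude $Y$ is
\begin{equation}
\Phi_Y(z)\doteq\int U(z,\mu)^T\dd E(\mu)\,Y(\mu)=(V^*Y)(z)\,.
\end{equation}
The vector measure $\dd E\,Y$ has finite moments. By \eqref{eq:U} and \eqref{eq:Ubound},
\begin{equation}
\Phi_Y(z)=z^{\frac12-\nu}a_1(z^2)+z^{\frac12+\nu}a_2(z^2)\,,
\end{equation}
with $a_1,a_2$ smooth on $[0,\infty)$. Their Taylor coefficients at zero are nonzero multiples of the moments of the two components of $\dd E\,Y$. In particular, the boundary data of $\Phi_Y$ are $(F_Y,\rho_Y)^T=\int\dd E\,Y$.

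For $Y=U_\varphi$ we have $\Phi_Y=\varphi$, which vanishes near zero. The exponents $\frac12\pm\nu+2j$ are all distinct, so
\begin{equation}\label{eq:moments}
\int\mu^j\,\dd E\,U_\varphi=0\,,\qquad j=0,1,2,\ldots
\end{equation}
We also note that, since $u$ and $v$ are independent, the vectors $U_\varphi(\mu)$ span $\bC^2$ for every $\mu$ as $\varphi$ runs over a countable dense subset of $\cD$.

\subsection{Bulk and boundary contributions to the norm}

Let $\Theta\in\cB$. We ask when there is a constant $\beta$ such that
\begin{equation}\label{eq:norm}
\|Y\|_\cK^2=\|\Phi_Y\|^2+\beta|F_Y|^2\quad\text{for all }Y\in\cK_0\,.
\end{equation}

Take $Y=U_\varphi/(\mu+s)$ with $\im s>0$. By \eqref{eq:Stieltjes}, $\Phi_Y=R_\Theta(s)\varphi$ and $F_Y=g\alpha$. Identity \eqref{eq:key} becomes
\begin{equation}\label{eq:norm2}
\|Y\|_\cK^2=\|\Phi_Y\|^2+\frac{\im\Theta(s)}{\im s}\,|F_Y|^2\,.
\end{equation}
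So \eqref{eq:norm} forces $\im\Theta=\beta\im s$, which means that $\sigma=0$ and $b=\beta$ in \eqref{eq:CBF}.

Conversely, let $\Theta=a+bs$. If $b>0$, then $sQ_{11}=sg\to1/b$ as $s\to i\infty$, so $E_{11}$ has total mass $1/b$. The constant vector $Y_0=(1,0)^T$ thus lies in $\cK$, with squared norm $1/b$, and $F_Y=(Y_0,Y)_\cK$. By \eqref{eq:moments}, $Y_0$ is orthogonal to the range of $V$. Let $\cK_1$ be the sum of this range and $\bC Y_0$ if $b>0$, and the range alone if $b=0$. In both cases, $\|\Phi_Y\|^2+b|F_Y|^2$ is the squared norm of the projection of $Y$ onto $\cK_1$.

By \eqref{eq:norm2}, all the vectors $U_\varphi/(\mu+s)$ belong to $\cK_1$. If $Y'$ is orthogonal to all of them, each measure $Y'^\dagger\dd E\,U_\varphi$ has a Stieltjes transform which vanishes on $\Omega$, and so it is zero. As the $U_\varphi(\mu)$ span $\bC^2$, we get $Y'=0$ in $\cK$. Hence $\cK_1=\cK$, and \eqref{eq:norm} holds with $\beta=b$.

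Since a function \eqref{eq:CBF} grows at most linearly on $(0,\infty)$, it is a polynomial only if it is affine. We have therefore proved:

\begin{theorem}\label{thm:dist}
Let $0<\nu<1$ and $\Theta\in\cB$. The following are equivalent:
\begin{itemize}
\item[(i)] $\Theta=a+bs$, so that the condition is of Robin type ($b=0$) or of Wentzell type ($c=b>0$, $m_{\rm b}^2=a/b$);
\item[(ii)] $\Theta(-\Box)$ is a differential operator;
\item[(iii)] the bulk field and its boundary value carry the whole norm, in the sense of \eqref{eq:norm}.
\end{itemize}
\end{theorem}

\section{From boundary states to bulk states}
\label{sec:map}

We fix $0<\nu<1$ and $\Theta\in\cB\cup\{\infty\}$, which includes all stable WBCs. We first map boundary states to bulk states, adapting the mode-by-mode reconstruction of \cite{HKLL,Morrison,Zahn}. We then show that the map preserves the Hadamard property under a growth condition at infinity, and that the exponent in this condition is sharp.

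\subsection{The map}

Let $\mathcal C_\Theta$ and $\mathcal C^\partial_\Theta$ be the commutators of $\Lambda_\Theta$ and of the boundary two-point function \eqref{eq:w}. The bulk algebra $\mathcal A$ is the $*$-algebra generated by a Hermitian field $\Phi(f)$, linear in $f\in C_0^\infty(\bH)$, with commutator $\mathcal C_\Theta$. We set $\Phi(f)=0$ whenever $\mathcal C_\Theta(f,\cdot)=0$, which includes the field equation. The boundary algebra $\mathcal A_\partial$ is defined in the same way from $\mathcal C^\partial_\Theta$, with generators $\bF(h)$ labelled by $\bC^2$-valued Schwartz functions. For WBCs, \eqref{eq:Erat} shows that it is generated by $F$ alone.

Choose a smooth real function $\chi$ with $\chi(s)=1$ for $s\leq1$ and $\chi(s)=0$ for $s\geq2$. With $s=s(k)$, define
\begin{equation}
\widehat{Tf}(k)\doteq\chi(s)\int U(z,-s)\,\widehat f(k,z)\,\dd z\,.
\end{equation}
By \eqref{eq:Ubound}, $Tf$ is a Schwartz function. It is real if $f$ is real, and
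\begin{equation}
w_\Theta(Tf,Tf')=\Lambda_\Theta(f,f')\,.
\end{equation}

Write $\dd E=E'(\mu)\,\dd\tr E$. Since $\widehat h$ is continuous, $\mathcal C^\partial_\Theta(h,\cdot)=0$ holds exactly when, for $\tr E$-almost every $\mu$,
\begin{equation}\label{eq:kernel}
E'(\mu)\,\widehat h(k)=0\quad\text{for all $k$ with }s(k)=-\mu\,.
\end{equation}
Suppose that $\mathcal C_\Theta(f,\cdot)=0$. Testing against products of a function of $x$ and of $\varphi(z)$, and using that the $U_\varphi(\mu)$ span $\bC^2$, we see that $h=Tf$ satisfies \eqref{eq:kernel}. Therefore
\begin{equation}
\iota\colon\mathcal A\to\mathcal A_\partial\,,\qquad\Phi(f)\mapsto\bF(Tf)
\end{equation}
is a well-defined $*$-homomorphism, and it does not depend on $\chi$. Composition with $\iota$ turns each boundary state into a bulk state.

We say that a boundary state is \emph{Hadamard of class $\delta$}, with $\delta\geq0$, if its two-point function is $w_\Theta+r$, where $r$ is smooth and
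\begin{equation}\label{eq:class}
|\partial^\beta r(X)|\leq C_\beta\langle X\rangle^{q+\delta|\beta|}\,,\quad X=(x,x')\in\bR^{2d}\,,
\end{equation}
for some $q\geq0$ and all multi-indices $\beta$. For every $\delta$, such a state has exactly the singularities of the boundary vacuum.

\subsection{Preservation of the Hadamard property}

Let $\delta<1$, and let $\Lambda$ be the two-point function of the induced bulk state. The kernel of $\Lambda-\Lambda_\Theta$ is obtained by applying to $r$ the Fourier multiplier
\begin{equation}
S(P;z,z')\doteq\chi(s)\chi(s')\,U(z,-s)\otimes U(z',-s')\,,
\end{equation}
where $P=(k,k')$ and $s'=s(k')$. By \eqref{eq:U} and \eqref{eq:Ubound}, locally uniformly in $z,z'$,
\begin{equation}\label{eq:symbol}
|\partial_P^\beta\partial_{z,z'}^\gamma S|\leq C_{\beta\gamma}\langle P\rangle^{1+2|\gamma|+|\beta|}\,.
\end{equation}

Take a dyadic partition $1=\sum_{j\geq0}\vartheta_j(P)^2$, where $\vartheta_0$ has compact support and $\vartheta_j(P)=\vartheta(2^{-j}P)$ for $j\geq1$, with $\vartheta$ supported in an annulus. Let $S_j$ be the inverse Fourier transform of $\vartheta_jS$, and let $r_j$ be that of $\vartheta_j\widehat r$. Then $\Lambda-\Lambda_\Theta=\sum_jS_j*r_j$ as a distribution.

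Integration by parts with \eqref{eq:symbol} gives, for every $l$ and every derivative $\partial^\gamma$ in $(X,z,z')$,
\begin{equation}
|\partial^\gamma S_j(X)|\leq C\,2^{j(2d+1+2|\gamma|)}\langle2^{-j}X\rangle^{-l}\,.
\end{equation}
For even $n$ and $j\geq1$, write $\vartheta(P)=|P|^n\tilde\vartheta(P)$ and let $|P|^n$ act on $r$ as a differential operator. From \eqref{eq:class},
\begin{equation}
|r_j(X)|\leq C\,2^{-jn}\langle X\rangle^{q+\delta n}\,.
\end{equation}
The constants do not depend on $j$. Choosing $l>2d+q+\delta n$, we obtain on compact sets
\begin{equation}
|\partial^\gamma(S_j*r_j)|\leq C\,2^{j(4d+1+2|\gamma|+q-(1-\delta)n)}\,.
\end{equation}
Since $\delta<1$, the right-hand side is summable for $n$ large. Hence $\Lambda-\Lambda_\Theta$ is smooth, and $\Lambda$ is Hadamard.

\subsection{Failure at the critical exponent}

Null geodesics at constant $z$ never reach the boundary of PAdS$_{d+1}$. Geodesics which miss the boundary are a known obstruction to continuous bulk reconstruction \cite{BFLRZ}. We use them to produce a bulk singularity with smooth boundary data.

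Fix a real $\varphi\in\cD$ and $z_0$ with $\varphi(z_0)\neq0$. Put $x^\pm\doteq t\pm x^1$ and, for $\kappa\geq1$,
\begin{equation}
\begin{aligned}
\mathbf b(y)&\doteq\int e^{-i\mu y}\,\dd E(\mu)\,U_\varphi(\mu)\,,\\
\bF_\kappa(x)&\doteq e^{-i\kappa x^-}\,\mathbf b\Big(\frac{x^+}{4\kappa}\Big)\,.
\end{aligned}
\end{equation}
The plane waves in $\bF_\kappa$ have $\omega=\kappa+\frac\mu{4\kappa}$ and $k^1=\kappa-\frac\mu{4\kappa}$, so that $s(k)=-\mu$. Thus $\bF_\kappa$ annihilates every $h$ which satisfies \eqref{eq:kernel}.

All derivatives of $\mathbf b$ are bounded, and by \eqref{eq:moments} they all vanish at zero. Taylor's theorem gives $|\mathbf b^{(l)}(y)|\leq C_{ln}|y|^n$ for all $l,n\geq0$. Hence $|\partial_-^n\partial_+^l\bF_\kappa|\leq C_{ln}|x^+|^n$, uniformly in $\kappa$. It follows that
\begin{equation}
\bF_{\rm cl}\doteq\re\sum_{j\geq0}2^{-j/2}\,\bF_{2^j}
\end{equation}
is smooth, with $|\partial^\beta\bF_{\rm cl}|\leq C_\beta\langle x\rangle^{|\beta|}$. The shift $\bF\mapsto\bF+\bF_{\rm cl}$ is an automorphism of $\mathcal A_\partial$. Applied to the centred Gaussian state of $w_\Theta$, it gives a state with $r=\bF_{\rm cl}\otimes\bF_{\rm cl}$, which is Hadamard of class $1$.

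The induced bulk two-point function is $\Lambda_\Theta+\Phi_{\rm cl}\otimes\Phi_{\rm cl}$. The continuous function $\Phi_{\rm cl}$ is obtained from $\bF_{\rm cl}$ by inserting $U(z,\mu)^T$ in front of $\dd E$. Since $\Phi_{U_\varphi}=\varphi$,
\begin{equation}
\Phi_{\rm cl}\big|_{x^+=0}=\varphi(z)\sum_{j\geq0}2^{-j/2}\cos(2^jx^-)\,.
\end{equation}
This Weierstrass series is positive at $x^-=0$, and it is smaller by at least $2^{1-j/2}$ at $x^-=2^{-j}\pi$. So it is not differentiable at zero, and $\Phi_{\rm cl}\otimes\Phi_{\rm cl}$ is not smooth near the diagonal point $x=x'=0$, $z=z'=z_0$. Two Hadamard two-point functions with the same commutator differ by a smooth kernel near the diagonal \cite{Rad}. Hence this bulk state is not Hadamard. In summary:

\begin{theorem}\label{thm:map}
Let $0<\nu<1$ and $\Theta\in\cB\cup\{\infty\}$.
\begin{itemize}
\item[(i)] Composition with $\iota$ sends every boundary Hadamard state of class $\delta<1$ to a bulk Hadamard state. Its two-point function differs from $\Lambda_\Theta$ by a smooth kernel on $\bH\times\bH$.
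\item[(ii)] There is a boundary Hadamard state of class $1$ whose image is not Hadamard.
\end{itemize}
\end{theorem}

\section{Conclusions}

We have classified the invariant Hadamard two-point functions of the Klein-Gordon field on PAdS$_{d+1}$, for every mass allowed by the Breitenlohner-Freedman bound. The boundary condition is an outcome of this analysis. Apart from the Dirichlet case, it exists only for $0<\nu<1$, and it consists of a Robin term, a Wentzell term and a coupling to massive boundary fields, all with nonnegative weights. Robin conditions and WBCs are the cases in which these extra fields are absent.

Differential boundary conditions of any order propagate causally, and they admit an invariant Hadamard state exactly when they have no bound state, complex ones included. For WBCs the stable range is $c>0$, $0<\nu<1$. In every theory with $0<\nu<1$, boundary Hadamard states of class $\delta<1$ induce bulk Hadamard states, and this exponent cannot be improved.

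Our Hadamard condition is local in the bulk, and we have not determined the singularities of $\Lambda_\Theta$ along reflected null geodesics. The arguments also rely on the boundary Poincar\'e group. It remains open whether a similar classification holds on static asymptotically AdS spacetimes, where $\Theta$ would have to be operator valued.

\begin{thebibliography}{99}

\bibitem{Maldacena} J.~M.~Maldacena, Adv. Theor. Math. Phys. \textbf{2}, 231 (1998).

\bibitem{Witten} E.~Witten, Adv. Theor. Math. Phys. \textbf{2}, 253 (1998).

\bibitem{IW} A.~Ishibashi and R.~M.~Wald, Class. Quantum Grav. \textbf{21}, 2981 (2004), arXiv:hep-th/0402184.

\bibitem{WaldWang} R.~M.~Wald and X.~Wang, arXiv:2609.10805.

\bibitem{DF} C.~Dappiaggi and H.~R.~C.~Ferreira, Phys. Rev. D \textbf{94}, 125016 (2016), arXiv:1610.01049.

\bibitem{DFJ} C.~Dappiaggi, H.~R.~C.~Ferreira and B.~A.~Ju\'arez-Aubry, Phys. Rev. D \textbf{97}, 085022 (2018), arXiv:1802.00283.

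\bibitem{DJM} C.~Dappiaggi, B.~A.~Ju\'arez-Aubry and A.~Marta, Phys. Rev. D \textbf{105}, 105017 (2022), arXiv:2203.04811.

\bibitem{Zahn} J.~Zahn, Ann. Henri Poincar\'e \textbf{19}, 163 (2018), arXiv:1512.05512.

\bibitem{DDF} C.~Dappiaggi, N.~Drago and H.~R.~C.~Ferreira, Lett. Math. Phys. \textbf{109}, 2157 (2019), arXiv:1804.03434.

\bibitem{Wrochna} M.~Wrochna, Lett. Math. Phys. \textbf{107}, 2291 (2017), arXiv:1612.01203.

\bibitem{GW} O.~Gannot and M.~Wrochna, arXiv:1812.06564.

\bibitem{DM} C.~Dappiaggi and A.~Marta, arXiv:2101.10290.

\bibitem{CS} A.~P.~Contini and A.~Strohmaier, arXiv:2609.13358.

\bibitem{CDJ} B.~Costeri, C.~Dappiaggi and B.~A.~Ju\'arez-Aubry, arXiv:2609.24465.

\bibitem{FPD} B.~S.~Felipe, J.~P.~M.~Pitelli and C.~Dappiaggi, arXiv:2611.34369.

\bibitem{AM} T.~Andrade and D.~Marolf, arXiv:1105.6337.

\bibitem{AFM} T.~Andrade, T.~Faulkner and D.~Marolf, arXiv:1112.3085.

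\bibitem{BBGMS} M.~Bertola, J.~Bros, V.~Gorini, U.~Moschella and R.~Schaeffer, Nucl. Phys. B \textbf{581}, 575 (2000).

\bibitem{AG} N.~I.~Akhiezer and I.~M.~Glazman, \emph{Theory of Linear Operators in Hilbert Space} (Dover, New York, 1993), Appendix~I.

\bibitem{Shtraus} A.~V.~Shtraus, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{18}, 51 (1954).

\bibitem{DerMal} V.~A.~Derkach and M.~M.~Malamud, J. Funct. Anal. \textbf{95}, 1 (1991).

\bibitem{BF} P.~Breitenlohner and D.~Z.~Freedman, Ann. Phys. (N.Y.) \textbf{144}, 249 (1982).

\bibitem{SSV} R.~L.~Schilling, R.~Song and Z.~Vondra\v{c}ek, \emph{Bernstein Functions: Theory and Applications}, 2nd ed. (De Gruyter, Berlin, 2012).

\bibitem{Rad} M.~J.~Radzikowski, Commun. Math. Phys. \textbf{179}, 529 (1996).

\bibitem{GT} F.~Gesztesy and E.~Tsekanovskii, Math. Nachr. \textbf{218}, 61 (2000).

\bibitem{RS} M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical Physics II} (Academic Press, New York, 1975).

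\bibitem{SV} H.~Sahlmann and R.~Verch, Commun. Math. Phys. \textbf{214}, 705 (2000).

\bibitem{HKLL} A.~Hamilton, D.~Kabat, G.~Lifschytz and D.~A.~Lowe, Phys. Rev. D \textbf{74}, 066009 (2006).

\bibitem{Morrison} I.~A.~Morrison, arXiv:1403.3426.

\bibitem{BFLRZ} R.~Bousso, B.~Freivogel, S.~Leichenauer, V.~Rosenhaus and C.~Zukowski, Phys. Rev. D \textbf{88}, 064057 (2013).

\end{thebibliography}

\end{document}
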